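# The girth of a segment intersection graph by ball growing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Yu showed that the girth of the intersection graph of $n$ line segments in the plane can be computed in $O(n^{1.483})$ expected time. Their result also covers connected semialgebraic sets of constant complexity. We give a short proof of a stronger statement: deterministic time $O(n^{1.408})$, with every step except a test for triangles taking near-linear time. The core algorithm uses only breadth-first search and Dijkstra's algorithm. Its analysis rests on the nonplanarity of $K_5$.

## 1. Introduction

The *girth* of a graph is the length of its shortest cycle, or $\infty$ if it has none. Throughout, $\tilde O$ hides factors polylogarithmic in $n$.

**Previous results.** The girth can be computed in $O(nm)$ time in a graph with $n$ vertices and $m$ edges [IR], in $O(n)$ time in a planar graph [CL], and in $O(n\log n)$ expected time in a disk graph [K+]. For intersection graphs of segments, Chan [C] detected triangles in $O(n^{1.408})$ time and computed the girth in $\tilde O(n^{3/2})$ time. He left open whether near-linear time is possible, even when the graph is sparse.

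Chan and Yu [CY] obtained $O(n^{1.483})$ expected time, for segments and for connected semialgebraic sets of constant description complexity. We know of no later improvement or simpler proof.

**New results.**

**Theorem 1.** *Given $n$ connected semialgebraic sets of constant description complexity in the plane, such as segments or algebraic arcs, the girth of their intersection graph can be computed deterministically in $O(n^{1.408})$ time. If the graph is promised to be triangle-free, $\tilde O(n)$ time suffices.*

We use the usual real-RAM model, in which an operation on $O(1)$ sets of constant complexity takes constant time. General position is not assumed.

A *string graph* is an intersection graph of curves in the plane. Equivalently, it is an intersection graph of path-connected sets: choose a point in each nonempty pairwise intersection, and replace each set by a curve inside it through its chosen points. A graph is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$. Our main step settles the sparse case of Chan's question.

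**Theorem 2.** *For every fixed $d$, the girth of a $d$-degenerate string graph on $n$ vertices can be computed deterministically in $\tilde O(n)$ time from its adjacency lists alone.*

**What is simpler.** The proof in [CY] combines a subcubic algorithm for bounded-difference min-plus products, a new variant of the planar separator theorem, and a special class of closed walks that rules out degenerate cycles. It has two recursive algorithms, one governed by a four-parameter recurrence. Section 2 replaces all of this by one four-step recursion, with no separator theorem, planarization or matrix product.

Matrix multiplication remains only in the triangle test, which both proofs need. Even with Strassen's algorithm in that test, our total time is $O(n^{1.475})$.

**Cited facts.** Besides textbook algorithms, we use the following.

- **(F1)** For every continuous map of $K_5$ into the plane, some two vertex-disjoint edges have intersecting images. This is the planar case of the van Kampen–Flores theorem [M1, Section 5.1].
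- **(F2)** A string graph with $n$ vertices and no 4-cycle has $O(n)$ edges [FP]. Applying this to induced subgraphs shows that it is $d_0$-degenerate, for an absolute constant $d_0$.
- **(F3)** If $N\times N$ matrices can be multiplied in $O(N^\omega)$ time, then a directed triangle in a digraph with $m$ arcs can be detected deterministically in $O(m^{2\omega/(\omega+1)})$ time [AYZ]. For $\omega=2.376$ the exponent is below $1.4076$.
- **(F4)** Connected semialgebraic sets are path-connected. A planar semialgebraic set of constant complexity is a disjoint union of $O(1)$ *cells* of constant complexity, computable by cylindrical decomposition. A cell has a *domain*, which is a point or an open interval of the $x$-axis. It is either the graph of a continuous function on its domain, or the region strictly between two such functions $f_1<f_2$, where $f_1\equiv-\infty$ and $f_2\equiv+\infty$ are allowed [BPR, Chapters 5 and 11].

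Theorem 2 uses only (F1).

**Credit.** Ball growing goes back to Awerbuch [A]. Lemma 4 combines the cycle search of Itai and Rodeh [IR] with the suppression of degree-2 vertices, as used for planar girth in [CL]. Matoušek [M2] used random drawings of complete graphs to bound congestion in string graphs. Bonnet, Korhonen, Le, Li and Masařík [B+] find separators in minor-free graphs by building search trees repeatedly, penalizing vertices by subtree size, and analysing random root paths. Our loop is a variant of that idea. The new point is the upper bound in Lemma 6, where large girth compensates for long paths. Section 3 follows [C] and its extension to curves in [CY], and is proved here in full.

## 2. Proof of Theorem 2

Let $G$ be a $d$-degenerate string graph with $n\ge3$ vertices and girth $g$. By repeatedly removing a vertex of degree at most $d$, orient the edges in linear time so that all outdegrees are at most $d$. A subgraph on $h$ vertices then has at most $dh$ edges. An induced subgraph can be built in $O(h)$ time by scanning out-edges. Paths and cycles below ignore the orientation.

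We run phases $\ell=1,2,4,\dots$ while $\ell\le n$. Phase $\ell$ starts with the knowledge that
$$g>2\ell,$$
which is trivial for $\ell=1$. It computes a value that is at least $g$, and equals $g$ if $g\le4\ell$. If the value is at most $4\ell$, it is therefore $g$, and we stop. Otherwise $g>4\ell$, and the next phase can start. If no phase stops, $G$ is a forest.

It suffices to perform one phase in $\tilde O(n)$ time, so fix $\ell$. The plan for a subgraph on $h$ vertices is as follows. We find $\tilde O(\ell)$ vertices whose removal lets us split the subgraph into smaller pieces with little overlap. We search for short cycles through each of these vertices, at a cost of $\tilde O(h/\ell)$ per vertex, and recurse on the pieces.

### 2.1 Three elementary lemmas

Put $\delta=(4\ln n)/\ell$ and $\varepsilon=1/\lceil100\ln n\rceil$. In this subsection, $H$ is any subgraph of $G$, and $h$ is its number of vertices.

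**Lemma 3 (almost a forest).** *For any nonnegative edge weights $w$, there is a set $D\subseteq E(H)$ such that $H-D$ is a forest and $w(D)\le\delta\,w(E(H))$.*

*Proof.* If $\delta\ge1$, take all edges. Otherwise put each edge in $D$ independently with probability $\delta/2$.

Since $g>2\ell$, a path with $\ell$ edges is determined by its two ends. So there are fewer than $n^2/2$ such paths. Each avoids $D$ with probability $(1-\delta/2)^\ell\le n^{-2}$. Every cycle contains such a path, so $H-D$ is a forest with probability more than $1/2$. By Markov's inequality, the weight bound holds with probability at least $1/2$. Hence some $D$ has both properties. ∎

The algorithm never computes $D$; it is used only in the analysis.

**Lemma 4 (cycles through given vertices).** *Given $S\subseteq V(H)$, we can compute in $\tilde O(h+|S|h/\ell)$ time a value $\operatorname{cyc}(H,S)\ge g$ that is at most the length of every cycle of $H$ meeting $S$.*

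*Proof.* We return the least of the candidates recorded below, or $\infty$ if there are none.

Repeatedly delete vertices of degree at most 1. Then delete every component that is a cycle, recording its length as a candidate. Call the remaining graph $H'$. Suppress its degree-2 vertices, so that each maximal path whose inner vertices have degree 2 becomes one edge of the same length. In $O(h)$ time this gives a multigraph $M$, possibly with loops, in which all degrees are at least 3. Its cycles correspond to those of $H'$ and have the same lengths.

We have $|V(M)|\le\frac23|E(M)|$. So Lemma 3, applied to $H'$ with unit weights, gives
$$\tfrac13|E(M)|\le|E(M)|-|V(M)|=|E(H')|-|V(H')|\le\delta dh .$$
Thus $M$ has size $\tilde O(h/\ell)$.

Discard the deleted vertices of $S$. Replace each suppressed vertex of $S$ by an end of the edge of $M$ containing it. Every cycle through the old vertex also passes through the new one.

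From each resulting vertex $s$, run Dijkstra's algorithm in $M$. For every edge $e=uv$ in the component of $s$ that is not in the shortest-path tree, record the candidate
$$\operatorname{dist}(s,u)+\operatorname{length}(e)+\operatorname{dist}(s,v).$$
This is at least the length of the cycle that $e$ forms with the tree, so it is at least $g$. Conversely, any cycle through $s$ contains a non-tree edge, and the candidate of that edge is at most the length of the cycle. ∎

**Lemma 5 (ball growing).** *In $O(h)$ time we can compute a list of rooted trees in $H$, called a* cover, *such that:*

1. *every cycle of $H$ of length at most $4\ell$ has all its vertices in one of the trees;*
2. *the numbers of vertices of the trees sum to at most $(1+\varepsilon)h$;*
3. *in each tree, every path to the root has at most $R$ vertices, where $R=O(\ell\log^2n)$.*

*Proof.* Work on a copy of $H$ and repeat the following until it is empty. Pick a vertex, and let $N_j$ be the set of vertices within distance $2\ell j$ of it in the current graph. By breadth-first search, find the least $j\ge0$ with $|N_{j+1}|\le(1+\varepsilon)|N_j|$. Output the search tree on $N_{j+1}$, and delete $N_j$.

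For (1), consider the first step that deletes a vertex of the cycle. The whole cycle is still present and lies within distance $2\ell$ of that vertex, so it lies in $N_{j+1}$. Property (2) holds because the deleted sets are disjoint. For (3), minimality of $j$ gives $(1+\varepsilon)^j\le n$, so $j=O(\log^2n)$.

In each step, the search and the deletion inspect only edges with both ends in $N_{j+1}$. There are at most $d|N_{j+1}|$ of these, so the total time is $O(h)$ by (2). ∎

### 2.2 The algorithm

The phase calls $\operatorname{Solve}(G)$. For an induced subgraph $H$ with $h\ge1$ vertices, the procedure is:

> **Solve$(H)$**
>
> 1. Give every vertex *load* 0, and set $S=\emptyset$.
> 2. Compute a cover of $H-S$.
> 3. If some tree $T$ of the cover has more than $0.99h$ vertices, perform a *round*: increase the load of each $v\in V(T)$ by its number of descendants in $T$, counting $v$ itself. Add to $S$ every vertex whose load is now at least $h$, and go back to step 2.
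> 4. Otherwise, return the minimum of $\operatorname{cyc}(H,S)$ and the values $\operatorname{Solve}(H[V(T)])$ over the trees $T$ of the cover.

Lemma 6 below shows that the loop ends. A cycle of $H$ of length at most $4\ell$ either meets the final set $S$, or lies in one of the graphs $H[V(T)]$ of step 4. By Lemma 4 and induction on $h$, the returned value is at most the length of every such cycle, and is at least $g$. So $\operatorname{Solve}(G)$ computes what the phase requires.

### 2.3 There are few rounds

**Lemma 6.** *A call performs $O(\log^3n)$ rounds, and its final set $S$ has size $O(\ell\log^5n)$.*

*Proof.* Suppose $k\ge1$ rounds have been performed, with trees $T_1,\dots,T_k$. For $1\le i\le k$ and $x\in V(H)$, let $P(i,x)$ be the path in $T_i$ from $x$ to the root. If $x\notin V(T_i)$, let $P(i,x)$ be empty.

The load of $v$ is the number of pairs $(i,x)$ with $v\in P(i,x)$. So the total load is at most $khR$, which gives $|S|\le kR$. It remains to bound $k$.

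Every load is less than $2h$, because a round adds at most $h$, and only to vertices of load less than $h$. Let $P=P(i,x)$ for a uniformly random pair $(i,x)$, and put $p_v=\Pr[v\in P]$. Then
$$p_v\le\frac2k\quad\text{for all }v,\qquad\qquad\sum_vp_v\le R. \tag{$*$}$$

Say that two paths *touch* if they share a vertex or are joined by an edge of $H$. Let $Q$ be an independent copy of $P$, and let $\tau$ be the probability that $P$ and $Q$ touch. We bound $\tau$ from both sides.

**Lower bound, from $K_5$.** For each vertex $a$ of $K_5$ choose $x_a\in V(H)$, and for each edge $e$ of $K_5$ choose $i_e\in\{1,\dots,k\}$. All choices are uniform and independent. Assign to the edge $e=ab$ the two paths $P(i_e,x_a)$ and $P(i_e,x_b)$. Each of these 20 paths is empty with probability less than $0.01$. So with probability at least $0.8$, all are nonempty.

In that event we can draw $K_5$. Place $a$ at a point of the string that represents $x_a$. The two paths assigned to $e=ab$ end at the same root, so the union of their strings is path-connected. Draw $e$ inside this union. By (F1), the drawings of two vertex-disjoint edges $e,f$ meet. As $H$ is an induced subgraph, a path assigned to $e$ then touches a path assigned to $f$.

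There are 15 pairs of vertex-disjoint edges, and hence 60 pairs of paths to consider. Each of these pairs is distributed as $(P,Q)$. The union bound gives $60\tau\ge0.8$, that is,
$$\tau\ge1/75 .$$

**Upper bound, from the girth.** Give each edge $uv$ the weight $w(uv)=\min(p_u,p_v)$. Charging each edge to its tail and using $(*)$ gives $w(E(H))\le dR$. By Lemma 3, there is a set $D$ such that $H-D$ is a forest and
$$W:=w(D)\le\delta dR=O(\log^3n).$$
Note that $\ell$ has cancelled.

Root each tree of the forest $H-D$. From now on, roots, parents and depths refer to this forest. Call a vertex of $P$ a *top* of $P$ if it is a root or its parent is not on $P$. Let $\Gamma(P)$ consist of the tops of $P$ and their parents.

Deleting the edges of $D$ cuts $P$ into at most $1+|E(P)\cap D|$ paths of the forest. In each of them, only the vertex of least depth can be a top. An edge $uv$ lies on $P$ with probability at most $w(uv)$. Therefore
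$$\mathbb E\,|\Gamma(P)|\le2(1+W).$$

If $P$ and $Q$ touch, then at least one of the following holds:

- (a) an edge of $D$ joins a vertex of $P$ to a vertex of $Q$;
- (b) $\Gamma(P)$ meets $Q$, or $\Gamma(Q)$ meets $P$.

Indeed, if the paths intersect, a common vertex of least depth is a top of one of them. If they are disjoint and joined by a forest edge, the child end of that edge is a top of one path, and its parent lies on the other.

By independence and $(*)$, event (a) has probability at most $\sum_{uv\in D}2p_up_v\le4W/k$. Likewise, event (b) has probability at most $2\cdot\frac2k\cdot\mathbb E|\Gamma(P)|\le8(1+W)/k$. Combining the two bounds on $\tau$,
$$\frac1{75}\le\tau\le\frac{8+12W}{k}.$$
Hence $k=O(\log^3n)$. ∎

### 2.4 Running time

By Lemmas 4, 5 and 6, a call on $h$ vertices takes $\tilde O(h+|S|h/\ell)=\tilde O(h)$ time, not counting its recursive calls.

Each recursive call has at most $0.99h$ vertices, so the recursion has depth at most $100\ln n\le1/\varepsilon$. By Lemma 5(2), the calls at any one depth have at most $(1+\varepsilon)^{1/\varepsilon}n<3n$ vertices in total. A phase therefore takes $\tilde O(n)$ time. There are $O(\log n)$ phases, which proves Theorem 2. ∎

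Counting logarithms gives $O(n\log^9n)$. We have not tried to reduce this power.

## 3. From the objects to the graph

Let $G$ be the intersection graph of the objects in Theorem 1. By (F4), it is a string graph.

**Lemma 7.** *In deterministic $O(n^{1.408})$ time we can decide whether $G$ has a triangle. If $G$ is triangle-free, then in $\tilde O(n)$ time we can either list its edges or report that it has more than $d_0n$ edges.*

**Proof of Theorem 1.** Apply Lemma 7, skipping the triangle test if $G$ is promised to be triangle-free. If $G$ has a triangle, its girth is 3. Otherwise, if $G$ has more than $d_0n$ edges, or fails the linear-time test for $d_0$-degeneracy, its girth is 4 by (F2). In the remaining case, apply Theorem 2. ∎

For segments, Lemma 7 amounts to Chan's triangle test [C] and a plane sweep. The following version of his argument handles all our objects at once.

*Proof of Lemma 7.* In $\tilde O(n)$ time we will either find a triangle or construct pairs $(A_i,B_i)$ of sets of objects with these properties:

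- $uv$ is an edge of $G$ if and only if $(u,v)\in A_i\times B_i$ for some $i$ (in particular, $A_i\cap B_i=\emptyset$);
- each object belongs to $O(\log^2n)$ of the sets.

**Using the pairs.** Form a digraph on the indices, with an arc $i\to j$ whenever $B_i\cap A_j\ne\emptyset$. It has no loops. Each object generates $O(\log^4n)$ arcs, so the digraph can be built in $\tilde O(n)$ time.

It has a directed triangle $i\to j\to k\to i$ exactly when there are objects $u\in B_k\cap A_i$, $v\in B_i\cap A_j$ and $z\in B_j\cap A_k$. Such indices and objects exist exactly when $G$ has a triangle $uvz$. So (F3) decides this in $O(n^{1.408})$ time.

To list the edges, enumerate the products $A_i\times B_i$ and discard duplicates. Each edge appears $O(\log^2n)$ times. So within $\tilde O(n)$ time we either finish or see more than $d_0n$ distinct edges.

It remains to construct the pairs.

**Cells.** Split every object into cells by (F4). Distinct cells that meet belong to distinct objects. A cell meets each vertical line over its domain in an interval or a point, and it contains the graph of a continuous function on its domain. So, by the intermediate value theorem, over any interval common to their domains two cells either meet, or one is strictly above the other throughout.

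**Slabs.** Build a segment tree on the domains. Its leaves are the domain endpoints and the open intervals into which they cut the $x$-axis. Each node corresponds to an interval, and to the vertical slab over it.

Each domain is the disjoint union of $O(\log n)$ maximal node intervals. We call the cell *long* at those nodes. It *visits* those nodes and their ancestors, which are $O(\log n)$ nodes in all.

Suppose two cells meet at a point. Each is long at some node whose slab contains that point, and these nodes lie on one root-to-leaf path. At the higher of the two nodes, one cell is long and the other visits. It therefore suffices to treat, at each node, the intersections between long cells and visiting cells. Fix a node and clip these cells to its slab.

**Chains.** A *chain* is a list of long cells, each strictly above the previous one. Sort the long cells by the height of a sample point on one fixed vertical line in the slab. Each cell then meets or lies above each earlier cell.

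Insert the cells in this order into three chains $X,Y,Z$, initially empty. We maintain two invariants: every cell of $Z$ is above every cell of $X\cup Y$; and either $X=Y=\emptyset$, or the last cells of $X$ and $Y$ meet. For the next cell $c$ there are three cases, distinguished by comparing $c$ with the last cell of each chain.

1. If $c$ is above all earlier cells, append it to $Z$.
2. If $c$ meets the last cells of both $X$ and $Y$, these three cells give a triangle of $G$. Stop.
3. Otherwise, after swapping $X$ and $Y$ if necessary, $c$ is above every cell of $X$. Append $c$ to $X$, and move all of $Z$ to the end of $Y$. Since case 1 failed, $Y$ is now nonempty and $c$ is not above its last cell. So $c$ meets that cell, and the invariants hold.

**Pairs.** Take a visiting cell $a$ and one of the three final chains that does not contain $a$. (A cell meets no other cell of its own chain.) Over the clipped domain of $a$, the chain cells below $a$ form a prefix, and those above $a$ form a suffix. The cells that meet $a$ therefore form a contiguous range, which we find by binary search. Split this range into $O(\log n)$ dyadic blocks of the chain.

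For each block $B$ that is used, let $A$ be the set of cells that use it. Every cell of $A$ meets, and differs from, every cell of $B$. Replace the cells by their objects, and output both $(A,B)$ and $(B,A)$.

Over all nodes, these pairs cover exactly the edges of $G$. A cell lies in $O(\log n)$ of the sets at each of the $O(\log n)$ nodes it visits. This gives both required properties, in $\tilde O(n)$ total time. ∎
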